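\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\PP{\mathbb P}
\def\M{\mathcal M}
\def\OO{\mathcal O}
\def\Zs{Z_{\rm sing}}
\def\dv{\operatorname{div}}

\begin{document}

\title{\bf L\^e cycles, Milnor classes\\ and the logarithmic differential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Callejas-Bedregal, Morgado and Seade, in its corrected form: the local L\^e cycles of a very ample hypersurface patch into global classes, and these and the Milnor classes determine each other. Both assertions are read off from two divisors on the cone over the graph of $d\log f$, where $f$ is a local equation. We compute these divisors for a monomial and reach the general case by a single push-forward.
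\end{abstract}

\section*{Introduction}

Throughout, $M$ is a connected complex projective manifold of dimension $n$, and $Z$ is the hypersurface defined by a non-zero section $\sigma$ of a line bundle $L$. We write $h=c_1(L|_Z)$ and $r=\dim\Zs$.

Two families of invariants are attached to the singularities of $Z$. The Milnor classes $\M_k(Z)\in A_k(Z)$ are global. They are the components of
$$\M(Z)=(-1)^{n-1}\bigl(c^{FJ}(Z)-c^{SM}(Z)\bigr),$$
where $c^{SM}(Z)$ is the Schwartz--MacPherson class and $c^{FJ}(Z)=c(TM)(1+h)^{-1}\cap[Z]$ is the Fulton--Johnson class. The L\^e cycles of D.~Massey \cite{Ma} are local. They are built from the partial derivatives of an equation of $Z$, and they govern a handle decomposition of its Milnor fibre.

R.~Callejas-Bedregal, M.~Morgado and J.~Seade related the two families in \cite{CMS}. Their first statement, which took Segre classes as global L\^e cycles, is false. The erratum appended to that paper replaces it by the following theorem, which we prove here.

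\begin{Thm}\label{main}
Let $L$ be very ample and $\sigma$ reduced, and put $d=\bigl(\int h^{n-1}\cap[Z]\bigr)^{1/n}$. The local L\^e cycles of $Z$ patch together to give global L\^e classes $\Lambda_k(Z)$, $0\le k\le r$, and
\begin{align*}
\M_k(Z)&=(-1)^k\sum_{s=0}^{r-k}C_{k,s}(d)\,h^s\cap\Lambda_{k+s}(Z),\\
\Lambda_k(Z)&=(-1)^k\sum_{s=0}^{r-k}B_{k,s}(d)\,h^s\cap\M_{k+s}(Z),
\end{align*}
where
\begin{align*}
C_{k,s}(d)&=\sum_{l=0}^s(-1)^l\binom{l+k-1}{l}\frac{(d-1)^{s+1-l}+(-1)^{s-l}}{d^{s+1}},\\
B_{k,s}(d)&=\sum_{l=0}^s(-1)^{s-l}\binom{k+s}{k+l}\binom{k+1+l}{k+1}\Bigl(\frac{d-1}{d}\Bigr)^l.
\end{align*}
\end{Thm}

The classes $\Lambda_k(Z)$ are those of the erratum (Definition \ref{def}). Their definition involves $d$, which may be irrational, so the equalities are in $A_*(Z)\otimes\R$. We deduce Theorem \ref{main} from an integral statement, in which $L$ is arbitrary and $\sigma$ need not be reduced.

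\begin{Thm}\label{general}
Embed $M$ in a projective space, with hyperplane class $H$. For general linear forms $t_0,\dots,t_n$, let $O\subset M$ be the open set where $t_0\ne0$ and the functions $z_i=t_i/t_0$ are local coordinates.
\begin{enumerate}
\item[\rm(i)] The L\^e cycles $\Lambda^k_{f,z}$ of the local equations $f$ of $Z$ glue to a cycle on $Z\cap O$. The class of its closure $P_k$ in $A_k(\Zs)$ does not depend on the $t_i$.
\item[\rm(ii)] In $A_*(Z)$ one has
$$\M(Z)=(1+h)^{-1}\sum_{k=0}^r(-1)^k(1+H)^{k+1}\cap P_k.$$
\end{enumerate}
\end{Thm}

Part (ii), expanded by dimension, is the form in which the published erratum \cite{Err} is quoted in \cite[Section 2]{CCMS}.

The proof in \cite{CMS} rests on three theorems: the formula of A.~Parusi\'nski and P.~Pragacz for the Milnor class \cite{PP}, the formula of R.~Piene for Mather classes \cite{Pi}, and Massey's description of L\^e cycles through the sheaf of vanishing cycles \cite{Ma}. The shortest earlier argument we know is due to P.~Aluffi and is recorded by J.~Fullwood \cite{Fw}. It takes an expression in Segre classes as the definition of the L\^e class, so it does not address the patching. It also starts from Aluffi's formula for $c^{SM}(Z)$ \cite{Al1}, whose proof holds the real work. None of these four results is assumed here. Apart from standard intersection theory and resolution of singularities, we use only the Lagrangian construction of $c^{SM}$ and A'Campo's formula for the Euler characteristic of a Milnor fibre.

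The route is as follows. Section 1 states these inputs. Section 2 proves the Main Lemma, which identifies two divisors on the blow-up of the singular scheme with characteristic cycles. Cutting one of them by linear spaces gives the L\^e cycles (Section 3), and capping both with a Chern class gives the Milnor class (Section 4).

What we contribute is the shortness of this route; the statements along it are known. The Main Lemma is in \cite{PP}, where it is derived from \cite{BMM}, and its form \eqref{cone} goes back to V.~Ginsburg \cite{Gi} and C.~Sabbah \cite{Sab}. Reduction to normal crossings is a familiar device in this subject \cite{Al1,KT}. We carry it out in one step, on cycles, by a dimension count. The passage from the Main Lemma to \eqref{PPf} follows \cite{PP}. The idea of reading L\^e cycles on a blow-up is taken from T.~Gaffney and R.~Gassler \cite{GG}; see also the work of Aluffi and Massey reported in \cite[Section 5]{Al2}.

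\section{Characteristic cycles}

Let $\beta$ be a constructible function on a smooth variety $X$. Its characteristic cycle is
$$CC(\beta)=\sum_S(-1)^{\dim S}\eta(S,\beta)\,[T^*_{\overline S}X],$$
where $S$ runs over the strata of an adapted Whitney stratification, $\eta$ is the normal Morse index and $T^*_{\overline S}X$ is the conormal space. This cycle is additive in $\beta$ and local on $X$. For a smooth closed subvariety $W$ one has $CC(1_W)=(-1)^{\dim W}[T^*_WX]$.

The first two facts below are MacPherson's theorem \cite{MacP} in the form given by Sabbah \cite{Sab} and Kennedy \cite{Ke}. For (A) see also \cite[Propositions 8.3.11 and 9.4.2]{KS} and \cite{MS}.

\medskip
\noindent{\bf (A) Direct images.} Let $\pi:X\to Y$ be a proper morphism of smooth $n$-dimensional varieties. Define $\pi_*\beta$ by integrating $\beta$ over the fibres with respect to the Euler characteristic, and consider the natural maps
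$$T^*X\xleftarrow{\ \delta\ }X\times_YT^*Y\xrightarrow{\ p\ }T^*Y.$$
If $C$ is a finite union of conormal spaces containing the support of $CC(\beta)$, then $\dim p\,\delta^{-1}(C)\le n$, and
$$CC(\pi_*\beta)=p_*\delta^!\,CC(\beta)$$
as $n$-cycles on $p\,\delta^{-1}(C)$. Here $\delta^!$ is the refined Gysin map.

\medskip
\noindent{\bf (B) Chern classes.} Let $q:\PP(T^*M)\to M$ be the bundle of cotangent lines, and let $\zeta=c_1(\OO(1))$. For $\beta$ supported in $Z$, MacPherson's class is
$$c_*(\beta)=(-1)^{n-1}q_*\Bigl(\frac{c(TM)}{1+\zeta}\cap\PP CC(\beta)\Bigr)\in A_*(Z),$$
and $c^{SM}(Z)=c_*(1_Z)$. Here $\PP CC(\beta)$ is the projectivized cycle, of dimension $n-1$.

\medskip
\noindent{\bf (C) Milnor fibres} \cite{AC}. For $x\in Z$ let $\psi(x)$ be the Euler characteristic of the Milnor fibre at $x$, and put $\psi=0$ off $Z$. Let $\pi:X\to M$ be a resolution which is an isomorphism over $M\setminus Z$ and for which $\pi^*Z=\sum m_iD_i$ has simple normal crossings. Then
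$$\psi=\pi_*\Bigl(\sum_i m_i1_{D_i^\circ}\Bigr),\qquad D_i^\circ=D_i\setminus\bigcup_{j\neq i}D_j.$$

\medskip
We put $\mu=(-1)^{n-1}(\psi-1_Z)$. This function is supported in $\Zs$.

\section{The logarithmic differential}

The bundle $J(N)$ of $1$-jets of a line bundle $N$ fits in an exact sequence
\begin{equation}\label{jets}
0\to T^*M\otimes N\to J(N)\to N\to0.
\end{equation}
Thus $\PP(T^*M)$ is a divisor in $\PP(J(L))$. Its normal bundle is the bundle $\OO(1)$ of (B), so we may write $\zeta$ for the class of this divisor too.

Let $B\subset\PP(J(L))$ be the closure of the set of lines spanned by the jets of $\sigma$ at the points of $M\setminus Z$. Locally $\sigma$ is a function $f$, and $B$ is the closure of the graph of
$$(\tau:\xi_1:\dots:\xi_n)=(f:\partial_1f:\dots:\partial_nf).$$
So $b:B\to M$ is the blow-up of the singular scheme of $Z$. Let $E$ be the exceptional divisor, with canonical section $e$, and let $R=B\cap\PP(T^*M)$ be the divisor $\tau=0$. On $B$ we have
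\begin{equation}\label{factor}
f=e\,\tau,\qquad \partial_if=e\,\xi_i,\qquad\text{and hence}\qquad b^*Z=E+R.
\end{equation}

\begin{lemma}[\bf Main Lemma]\label{ML}
As cycles,
$$[R]=(-1)^{n-1}\PP CC(1_Z)\qquad\text{and}\qquad[E]=\PP CC(\mu).$$
\end{lemma}

\begin{proof}
The assertion is local, so we replace $M$ by a Zariski open set on which $L$ is trivial and $\sigma=f$. The cone over $B$ is then the $(n+1)$-dimensional variety
$$G_f=\overline{\{(\tau,\ \tau\,d\log f(x)):\tau\in\C,\ f(x)\neq0\}}\subset\C\times T^*M.$$
It suffices to prove that
\begin{equation}\label{cone}
\dv(\tau|_{G_f})=(-1)^nCC(1_{M\setminus Z}),\qquad \dv(f|_{G_f})=(-1)^{n-1}CC(\psi).
\end{equation}
Indeed, projectivizing discards the zero section, so $\PP CC(1_M)=0$, and it turns the left-hand sides into $[R]$ and $[b^*Z]$. The formula for $[E]$ follows by subtraction.

Take $\pi:X\to M$ as in (C). Put $g=f\circ\pi$, $D=\bigcup D_i$ and $D_I=\bigcap_{i\in I}D_i$, with $D_\emptyset=X$.

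\smallskip
\emph{Step 1: the monomial $g$.} Near a point of $D$ choose analytic coordinates with $g=x_1^{m_1}\cdots x_a^{m_a}$. Consider the $n$ equations
$$x_i\xi_i=m_i\tau\quad(i\le a),\qquad \xi_i=0\quad(i>a).$$
Off $D$ they define $G_g$. Their solutions with $g=0$ have $\tau=0$, and those with $\tau=0$ form the $n$-dimensional set $C=\bigcup_IT^*_{D_I}X$. So they define a generically reduced complete intersection, which is therefore $G_g$. Setting $\tau=0$, or $x_i=0$, in the equations gives
\begin{align*}
\dv(\tau|_{G_g})&=\sum_I[T^*_{D_I}X]=(-1)^nCC(1_{X\setminus D}),\\
\dv(g|_{G_g})&=\sum_im_i\sum_{I\ni i}[T^*_{D_I}X]=(-1)^{n-1}CC\Bigl(\sum_im_i1_{D_i^\circ}\Bigr).
\end{align*}
The last equality on each line is inclusion--exclusion: $1_{X\setminus D}=\sum_I(-1)^{|I|}1_{D_I}$ and $1_{D_i^\circ}=\sum_{I\ni i}(-1)^{|I|-1}1_{D_I}$.

\smallskip
\emph{Step 2: the push-forward.} Extend $\delta$ and $p$ by the identity of $\C$, and let $K=p\,\delta^{-1}(G_g)$, a closed set. Over $M\setminus Z$ it coincides with $G_f$. By Step 1, both $K\cap\{f=0\}$ and $K\cap\{\tau=0\}$ lie in $p\,\delta^{-1}(C)$, which has dimension at most $n$. So $K$ has dimension $n+1$, and $G_f$ is its only component of that dimension. Reading the coefficient over $M\setminus Z$, we get
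$$p_*\delta^![G_g]=[G_f]\quad\text{in }A_{n+1}(K).$$
Intersect this equality with the divisor of $\tau$, and separately with that of $f$. These operations commute with $p_*$ and $\delta^!$ \cite[Sections 2.3, 6.4, 6.6]{Ful}, so
$$\dv(\tau|_{G_f})=p_*\delta^!\dv(\tau|_{G_g}),\qquad \dv(f|_{G_f})=p_*\delta^!\dv(g|_{G_g}).$$
These hold in the group $A_n$ of a set of dimension at most $n$, so they are equalities of cycles. Now \eqref{cone} follows from Step 1, (A) and (C).
\end{proof}

\section{L\^e cycles}

Fix a projective embedding of $M$, and let $A=\OO_M(1)$ and $H=c_1(A)$. On $\PP(T^*M)$ consider the bundle of rank $n$
$$Q=J(A)\big/\bigl(\OO(-1)\otimes A\bigr).$$
It is generated by the jets of linear forms. Given linear forms $t=(t_0,\dots,t_n)$, let $\Delta_j\subset\PP(T^*M)$ be the locus where $t_0,\dots,t_j$ become dependent in $Q$.

For a subvariety $T\subset\PP(T^*M)$ and general $t$, the intersection $T\cap\Delta_j$ is generically transverse, has codimension $n-j$ in $T$, and represents $c_{n-j}(Q)\cap[T]$ (see \cite{Kl} and \cite[Section 14.4]{Ful}). Moreover, the pairs $(\ell,t)$ with $\ell\in T\cap\Delta_j$ form an irreducible variety, being a bundle over $T$ with irreducible fibre. So \emph{an open condition met by one such pair holds, for general $t$, at every generic point of $T\cap\Delta_j$}.

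Take $T=\PP(T^*_WM)$, with $W\ne M$. A regular point $x$ of $W$ lies under $T\cap\Delta_{k+1}$ exactly when some hyperplane $\sum_{i\le k+1}a_it_i=0$ is tangent to $W$ at $x$. This is the condition defining the $k$-dimensional polar variety $\PP_k(W)$. For $k\le\dim W$ one can arrange that $x$ is regular and that this hyperplane is unique and not tangent to $M$. Then $x$ determines $\ell$. Hence $q_*(\Delta_{k+1}\cdot T)=[\PP_k(W)]$; for $k>\dim W$ both sides are zero.

We may therefore write the MacPherson cycles of $\mu$ used in \cite{CMS} as
\begin{equation}\label{Pk}
P_k:=\sum_S(-1)^{\dim S}\eta(S,\mu)\,[\PP_k(\overline S)]=q_*\bigl(\Delta_{k+1}\cdot\PP CC(\mu)\bigr).
\end{equation}
They are supported in $\Zs$, and they vanish for $k>r$.

Next recall Massey's definition, for a germ $f$ and coordinates $z_1,\dots,z_n$. Let $\Gamma^j$ be the scheme-theoretic closure of the part of $V(\partial_{j+1}f,\dots,\partial_nf)$ lying outside the critical set of $f$. Then
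$$\Lambda^k_{f,z}=[\Gamma^{k+1}\cap V(\partial_{k+1}f)]-[\Gamma^k],\qquad 0\le k\le n-1.$$

\begin{proposition}\label{patch}
Let $t$ be general, and let $O$ and $z$ be as in Theorem \ref{general}. If $f$ is any local equation of $Z$ at $x\in Z\cap O$, then $P_k=\Lambda^k_{f,z}$ near $x$.
\end{proposition}

\begin{proof}
Both cycles vanish near a regular point of $Z$, so let $x\in\Zs$. We work near $x$, where the critical set of $f$ is $\Zs$. Let $\Pi_j\subset\PP(J(L))$ be given by $\xi_{j+1}=\dots=\xi_n=0$. In the trivialization of $A$ by $t_0$, the jets of the $t_i$ are $(1,0)$ and $(z_i,dz_i)$. So the same equations define $\Delta_j$ in $\PP(T^*M)$.

By the Main Lemma, $E\cap\Pi_j=E\cap\Delta_j$ as sets, and this has dimension at most $j-1$. Every component of $B\cap\Pi_j$ has dimension at least $j$. Hence none lies in the Cartier divisor $E$, and those meeting $b^{-1}(x)\subset E$ have dimension exactly $j$. We discard the others by shrinking the neighbourhood.

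Off $E$, the map $b$ identifies $B\cap\Pi_j$ with $V(\partial_{j+1}f,\dots,\partial_nf)$. Therefore $\Gamma^j$ has pure dimension $j$ and no embedded components, and $b_*(\Pi_j\cdot B)=[\Gamma^j]$. Since $\partial_{k+1}f=e\,\xi_{k+1}$ by \eqref{factor}, the divisor of $\partial_{k+1}f$ on the cycle $\Pi_{k+1}\cdot B$ is
$$\Pi_k\cdot B+\Pi_{k+1}\cdot[E].$$
Pushing forward, and using the Main Lemma and \eqref{Pk}, we get
$$[\Gamma^{k+1}\cap V(\partial_{k+1}f)]=[\Gamma^k]+P_k.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(i)]
For any $\ell\in\PP(T^*M)$ we can choose $t$ so that $q(\ell)\in O$ and the jet of $t_1$ spans $\ell\otimes A$. Then $\ell\in\Delta_{k+1}$. So, for general $t$, every component of $P_k$ meets $O$. By Proposition \ref{patch}, $P_k$ is thus the closure of the glued L\^e cycles. Its class is
\begin{equation}\label{class}
P_k=q_*\bigl(c_{n-1-k}(Q)\cap\PP CC(\mu)\bigr)\in A_k(\Zs),
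\end{equation}
which does not involve $t$.
\end{proof}

\begin{definition}[\cite{CMS}, Erratum]\label{def}
Let $L$ be very ample, take $A=L$, and put $u=(d-1)/d$. The \emph{global L\^e classes} of $Z$ are
$$\Lambda_k(Z)=\sum_{j=0}^{r-k}(-1)^j\binom{k+1+j}{k+1}u^j\,h^j\cap P_{k+j}.$$
\end{definition}

In the notation of the erratum, $P_k=(-1)^{n-1}MP^{\rm abs}_k(\omega)$ with $\omega=\psi-1_Z$. The terms with $j>0$ are multiples of $h$, so they can be represented on $\{t_0=0\}$. Thus $\Lambda_k(Z)$ is represented by a cycle which equals Massey's L\^e cycle at every point of $Z\cap O$. Any given point of $Z$ lies in $O$ for general $t$. This proves the patching assertion of Theorem \ref{main}.

\section{Milnor classes via L\^e cycles}

\begin{proof}[Proof of Theorem \ref{general}(ii)]
For $\alpha\in A_*(b^{-1}Z)$ put $\Phi(\alpha)=b_*\bigl(c(TM)(1+\zeta)^{-1}\cap\alpha\bigr)$. By (B) and the Main Lemma,
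$$\Phi[R]=c^{SM}(Z),\qquad \Phi[E]=(-1)^{n-1}c_*(\mu).$$
The Cartier divisors $R$ and $b^*Z$ have classes $\zeta$ and $h$, so $\zeta\cap[b^*Z]=h\cap[R]$ in $A_*(b^{-1}Z)$ \cite[Theorem 2.4]{Ful}. Since $b_*[b^*Z]=[Z]$ and $b^*Z=E+R$,
$$(1+h)\cap c^{FJ}(Z)=\Phi\bigl((1+\zeta)\cap[b^*Z]\bigr)=\Phi[E]+(1+h)\cap\Phi[R].$$
That is,
\begin{equation}\label{PPf}
(1+h)\cap\M(Z)=c_*(\mu).
\end{equation}
On the other hand, \eqref{jets} and the definition of $Q$ give
$$\frac{c(TM)}{1+\zeta}=c(Q^\vee\otimes A)=\sum_{i=0}^n(-1)^ic_i(Q)(1+H)^{n-i}.$$
Insert this in (B) and use \eqref{class}, with $i=n-1-k$; the term $i=n$ vanishes for dimension reasons. We obtain $c_*(\mu)=\sum_k(-1)^k(1+H)^{k+1}\cap P_k$, and \eqref{PPf} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the two formulas remain. Here $H=h$, so Theorem \ref{general} says that $\M(Z)=\sum_k(-1)^k(1+h)^k\cap P_k$.

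For a power series $F=\sum F_jy^j$, write $\langle F\rangle_k=\sum_jF_j\,h^j\cap P_{k+j}$. Then $h^s\cap\langle F\rangle_{k+s}=\langle y^sF\rangle_k$, and we have
$$\M_k(Z)=(-1)^k\bigl\langle(1+y)^{-k-1}\bigr\rangle_k,\qquad \Lambda_k(Z)=\bigl\langle(1+uy)^{-k-2}\bigr\rangle_k.$$
The sum defining $C_{k,s}(d)$ is a Cauchy product. As $u+1/d=1$, its generating series is
$$C_k(y)=\Bigl(1+\frac yd\Bigr)^{-k}\Bigl(\frac{u}{1-uy}+\frac{1/d}{1+y/d}\Bigr)=\frac1{(1-uy)(1+y/d)^{k+1}}.$$
Hence
$$\sum_sC_{k,s}(d)\,h^s\cap\Lambda_{k+s}(Z)=\Bigl\langle(1+uy)^{-k-2}\,C_k\Bigl(\frac y{1+uy}\Bigr)\Bigr\rangle_k=\bigl\langle(1+y)^{-k-1}\bigr\rangle_k,$$
which is the first formula. In the same way,
$$\sum_m(-1)^{k+m}\binom{k+m}{k}h^m\cap\M_{k+m}(Z)=\Bigl\langle(1+y)^{-k-1}\Bigl(1-\frac y{1+y}\Bigr)^{-k-1}\Bigr\rangle_k=P_k.$$
Substitute this expression for each $P_{k+j}$ in Definition \ref{def}. The coefficient of $h^s\cap\M_{k+s}(Z)$ is then, term by term, $(-1)^kB_{k,s}(d)$. This is the second formula.
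\end{proof}

The proof also shows that the two symmetric formulas first announced in \cite{CMS} hold, with integer coefficients, once the Segre classes are replaced by the patched cycles $P_k$.

\section{The Milnor class of top dimension}

\begin{corollary}
Under the hypotheses of Theorem \ref{main},
$$\M_r(Z)=(-1)^r\Lambda_r(Z)=(-1)^r\sum_W\mu^\perp(W)\,[W],$$
where $W$ runs over the $r$-dimensional components of $\Zs$ and $\mu^\perp(W)$ is the Milnor number of a transversal slice at a general point of $W$.
\end{corollary}

\begin{proof}
In dimension $r$ we have $(-1)^r\M_r(Z)=P_r=\Lambda_r(Z)$. By Proposition \ref{patch}, the coefficient of $W$ in $P_r$ is its coefficient in $\Lambda^r_{f,z}$, and this is $\mu^\perp(W)$ \cite[pp.~20--21]{Ma}.
\end{proof}

\end{document}
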